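\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vv}{\mathbf{v}}

\title{Sharp Bounds on Locally Plane Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A straight-line drawing of a graph is \emph{$k$-locally plane} if no path with at most $k$ edges crosses itself. Pach, Pinchasi, Tardos, and T\'oth raised the problem of finding $\Ex_k(n)$, the largest number of edges in such a drawing on $n$ vertices, and proved that $\Ex_3(n)=\Theta(n\log n)$. For larger $k$ the known bounds on the average degree were at least exponentially far apart.

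\medskip

We solve the problem for every $k\geq5$. Writing $\log^{(t)}$ for the $t$-fold iterated logarithm, we prove that
\[
\Ex_k(n)=\Theta\left(n\log^{(\floor{(k-1)/2})}n\right).
\]
The upper bound is new for every $k\geq 5$. For odd $k$ it shows that a construction of Tardos is optimal. For even $k$ the lower bound is also new, and has exponentially larger average degree than his. In the one remaining case we prove $\Ex_4(n)=\Omega(n\log n/\log\log n)$, which is within a $\log\log n$ factor of the truth.

\medskip

The proofs adapt the lexicographic construction and the signature method that Pettie and Tardos used for forbidden 0--1 matrices.
\end{abstract}

\section{Introduction}

By Euler's formula, a graph drawn without crossings has a linear number of edges. Much of geometric graph theory asks how far this conclusion survives when only \emph{some} crossings are forbidden; see Brass, Moser, and Pach~\cite[Chapter 9]{BMP05}. A basic relaxation is to forbid crossings only between edges that are close to each other in the graph. Such a drawing looks planar from every vertex, yet its average degree can be unbounded. This paper determines how fast the average degree can grow.

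\subsection{Geometric Graphs, Self-Intersecting Paths, Extremal Functions}

A \emph{geometric graph} has distinct points of the plane as vertices and line segments as edges, with no edge passing through a vertex. Two edges \emph{cross} if they share an interior point, and a subgraph is \emph{self-intersecting} if two of its edges cross. A geometric graph is \emph{$k$-locally plane} if it has no self-intersecting path with at most $k$ edges. Let
\[
\Ex_k(n)=\max\{|G| \;:\; G\text{ is a $k$-locally plane graph on $n$ vertices}\},
\]
where $|G|$ is the number of edges. The \emph{density} of a graph is its number of edges divided by its number of vertices. We write $[m]=\{1,\dots,m\}$. Logarithms are binary, and hidden constants may depend on $k$.

\subsection{The Problem and Its Status}

\begin{problem}[Pach, Pinchasi, Tardos, and T\'oth~\cite{PPTT04}; see also~\cite{Tardos13}]\label{prob:main}
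For fixed $k$, what is the order of magnitude of $\Ex_k(n)$?
\end{problem}

Pach et al.~\cite{PPTT04} proved that $\Ex_3(n)=\Theta(n\log n)$ and that $\Ex_k(n)=O(n\log n/\log\log n)$ for $k\geq5$. Tardos~\cite{Tardos13} showed that no fixed $k$ forces a linear bound, by constructing $k$-locally plane graphs with $\Omega(n\log^{(\floor{k/2})}n)$ edges. To our knowledge there was no fixed $k$ for which the density was known to be $(\log n)^{o(1)}$. Thus it was unclear whether the iterated logarithms belonged to the problem or only to the construction.

\subsection{New Results}

We show that they belong to the problem, and determine their number.

\begin{theorem}\label{thm:main}
For every $t\geq2$, both $\Ex_{2t+1}(n)$ and $\Ex_{2t+2}(n)$ are $\Theta(n\log^{(t)}n)$.
\end{theorem}

This leaves only the case $k=4$ of Problem~\ref{prob:main}. We do not settle that case, but we come within a $\log\log n$ factor of the upper bound $\Ex_4(n)\leq\Ex_3(n)=O(n\log n)$.

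\begin{theorem}\label{thm:four}
$\Ex_4(n)=\Omega(n\log n/\log\log n)$.
\end{theorem}

The table compares the bounds on the density $\Ex_k(n)/n$, up to constant factors. None of the earlier bounds is used in our proofs.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
$k$ & Lower bound~\cite{Tardos13} & Upper bound~\cite{PPTT04} & This paper\\\hline
$4$ & $\log\log n$ & $\log n$ & $\Omega(\log n/\log\log n)$\\
$5$ & $\log\log n$ & $\log n/\log\log n$ & $\Theta(\log\log n)$\\
$6$ & $\log\log\log n$ & $\log n/\log\log n$ & $\Theta(\log\log n)$\\
$2t+1\geq7$ & $\log^{(t)}n$ & $\log n/\log\log n$ & $\Theta(\log^{(t)}n)$\\
$2t+2\geq8$ & $\log^{(t+1)}n$ & $\log n/\log\log n$ & $\Theta(\log^{(t)}n)$
\end{tabular}
\end{center}

The same bounds govern all forbidden self-intersecting trees.

\begin{corollary}
Let $F$ be a fixed tree of diameter $k\geq5$. The largest number of edges in an $n$-vertex geometric graph with no self-intersecting copy of $F$ is $\Theta(n\log^{(\floor{(k-1)/2})}n)$.
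\end{corollary}

\begin{proof}
Any two edges of $F$ lie on a path with at most $k$ edges, so a $k$-locally plane graph has no self-intersecting copy of $F$. Conversely, take a graph with no such copy and repeatedly delete vertices of degree at most $|F|$. This removes $O(n)$ edges. In what remains, every path with at most $k$ edges extends greedily to a copy of $F$, so what remains is $k$-locally plane.
\end{proof}

\subsection{Related Results and Borrowed Ideas}

\paragraph{Lexicographic matrices.}
Pettie and Tardos~\cite{PT25} refuted the Pach--Tardos conjecture with a matrix in which row $(s,r)$ meets column $(c,i)$ when $r=c+s\cdot i$, the vectors being ordered lexicographically. The key to their argument is that the leading coordinate of a difference of two vectors decides their order, and also reveals which step produced the difference. Our lower bounds rest on this mechanism. For Theorem~\ref{thm:four} we draw their matrix itself, with $i$ restricted to unit vectors, and let the column order dictate the slopes. For Theorem~\ref{thm:main} we iterate the mechanism, so that the order produced in one round indexes the coordinates of the next. Our upper bound borrows their device of classifying entries by \emph{signatures}, which are rounded logarithms of distances, and treating the last entry of each signature separately.

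\paragraph{Earlier work on locally plane graphs.}
The closest predecessor of Section~\ref{sect:lower} is Tardos's construction~\cite{Tardos13}. Drawing a subgraph of a hypercube with edge vectors of rapidly increasing length, following the ups and downs of a walk with a height function, and paying one logarithm for two more edges are all ideas from that paper. What gains a logarithm for even $k$ is that we order the lengths and the slopes by two \emph{different} lexicographic orders. The preliminary step of our upper bound, Lemma~\ref{lem:normal}, is in the spirit of the analysis of 3-edge paths in~\cite{PPTT04}.

\paragraph{Repeated logarithms.}
The case $t=2$ of Lemma~\ref{lem:reduce} is a variant of the $O(n\log n)$ bound for a $2\times3$ pattern due to F\"uredi~\cite{Furedi90} and Bienstock and Gy\H{o}ri~\cite{BG91}. Tardos~\cite{Tardos05} found the densities $\log n/\log\log n$ and $\log\log n$ for pairs of such patterns. Moore~\cite{Moore13} proved a tower-type bound for F\o lner sets in Thompson's group by passing repeatedly to a similar object of logarithmic size, and Section~\ref{sect:upper} follows the same general plan.

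\subsection{Organization}

Section~\ref{sect:lower} contains the constructions, which give the lower bound in Theorem~\ref{thm:main} and prove Theorem~\ref{thm:four}. Section~\ref{sect:upper} proves the upper bound in Theorem~\ref{thm:main}. Section~\ref{sect:conclusion} lists what remains open.

\section{Lower Bounds}\label{sect:lower}

\subsection{Locally Ordered Graphs}\label{sect:local}

A \emph{locally ordered graph} is a bipartite graph with sides $A,B$, together with a linear order on the edges at each vertex. Subgraphs inherit these orders. In a \emph{walk} $v_0e_1v_1\cdots e_jv_j$ we always require $j\geq 1$ and $e_i\neq e_{i+1}$, but other repetitions are allowed. A \emph{visit} to a side $S\in\{A,B\}$ is an index $i$ with $v_i\in S$.

The \emph{heights} of the edges of a walk are given by $h_1=0$ and
\[
h_{i+1}=\begin{cases}h_i+1&\text{if $e_i$ precedes $e_{i+1}$ at $v_i$,}\\ h_i-1&\text{otherwise.}\end{cases}
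\]
Note that $h_i-h_{i'}\equiv i-i'\pmod2$. Reversing the walk, or passing to a subwalk, changes all heights by the same constant.

\begin{definition}
A \emph{descent} is a walk with an even number of edges whose first edge is strictly higher than all the others. A map $\lambda$ from a side $S$ to a linearly ordered set is a \emph{$t$-good labeling} if $\lambda(v_0)>\lambda(v_{2j})$ for every descent $v_0\cdots v_{2j}$ with $v_0\in S$ and $j\leq t$.
\end{definition}

A labeling $\lambda$ of $S$ defines a linear order on all edges, which we call the \emph{$S$-order}. List the vertices of $S$ by increasing label, breaking ties arbitrarily, and replace each vertex by its edges in their local order.

\begin{lemma}[Peaks]\label{lem:peak}
Let $\lambda$ be a $t$-good labeling of $S$, and consider a walk that visits $S$ at most $t+1$ times. Then the largest label on the walk occurs at exactly one visit. Moreover, the edge of the walk that is largest in the $S$-order occurs exactly once, and it has maximum height.
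\end{lemma}

\begin{proof}
Let $i$ be a visit with the largest label. We claim that $h_a\leq h_i$ for all $1\leq a\leq i$. If not, take the largest $a<i$ with $h_a>h_i$. Then $h_a=h_i+1$, so $i-a$ is odd and $v_{a-1}e_a\cdots e_iv_i$ is a descent. It starts in $S$ and has at most $2t$ edges. Hence $\lambda(v_{a-1})>\lambda(v_i)$, a contradiction. Reversing the walk shows that $h_a\leq h_{i+1}$ for all $a\geq i+1$.

If two visits $i<i'$ had the largest label, we would get $h_{i+1}\leq h_{i'}\leq h_{i+1}$. This is impossible because $i'-(i+1)$ is odd. So $i$ is unique. The largest edge in the $S$-order is therefore the higher of $e_i$ and $e_{i+1}$, or the only one of them that exists. By the two inequalities above it has maximum height.
\end{proof}

\subsection{The Lexicographic Lift}

Let $G$ be locally ordered, let $S$ be one of its sides, and let $\chi:E(G)\to[b]$ be a coloring. Write $\one_u$ for the $u$th unit vector. The \emph{lift of $G$ by $(\chi,S)$} has vertex set $V(G)\times\{0,1\}^b$. For each edge $e=vv'$ of $G$ with $v\in S$,
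\[
(v,c)\text{ is adjacent to }(v',r)\quad\text{if and only if}\quad r=c+\one_{\chi(e)}.
\]
The lift has $2^b$ times as many vertices as $G$ and half the density. The edges at $(v,c)$ project to distinct edges at $v$, and we order them accordingly. Thus walks project to walks with the same heights. In particular, a $t$-good labeling of either side of $G$ pulls back to a $t$-good labeling of the lift.

We order vectors lexicographically, with the coordinate of \emph{largest} index most significant.

\begin{lemma}\label{lem:lift}
Suppose that in every descent of $G$ that starts in $S$ and has at most $2t$ edges, the largest color occurs only in even positions. Then $\lambda(v,c)=c$ is a $t$-good labeling of the side $S\times\{0,1\}^b$ of the lift.
\end{lemma}

\begin{proof}
If a descent from $(v,c)$ to $(v',c')$, with $v\in S$, projects to $e_1,\dots,e_{2j}$, then
\[
c'-c=\sum_{i\text{ odd}}\one_{\chi(e_i)}-\sum_{i\text{ even}}\one_{\chi(e_i)}.
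\]
For $j\leq t$ the leading nonzero coordinate of this vector is negative.
\end{proof}

\begin{lemma}\label{lem:Gt}
For every $d\geq2$ there are locally ordered graphs $G_1,G_2,\ldots$ such that $G_t$ has density $2d/4^t$ and both of its sides have $t$-good labelings. The number $n_t$ of vertices of $G_t$ satisfies $n_2=2^{O(d)}$, and $n_{t+1}\leq2^{3n_t^2}$ for $t\geq2$.
\end{lemma}

\begin{proof}
Let $G_1$ be the complete bipartite graph on $A=\{p_1,\dots,p_d\}$ and $B=\{q_1,\dots,q_d\}$. Order the edges at each vertex by the index of their other end. The indices are 1-good labelings.

To pass from $G_t$ to $G_{t+1}$ we find a coloring $\chi_B$ of $G_t$ that satisfies the hypothesis of Lemma~\ref{lem:lift} for the side $B$ and the parameter $t+1$. Exchanging the sides gives a coloring $\chi_A$. We lift by $(\chi_B,B)$, and then lift the result by the pullback of $(\chi_A,A)$. Both sides of the resulting graph $G_{t+1}$ have $(t+1)$-good labelings, and the density drops by a factor of 4.

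\paragraph{Case 1: $t=1$.} Let $\chi_B(p_sq_u)=d+s-u\in[2d-1]$. Consider a descent that starts in $B$ and has two or four edges. Since $e_2$ precedes $e_1$ at a vertex of $A$, we have $\chi_B(e_2)>\chi_B(e_1)$. If there are four edges then $h_3=-2$, so $e_3$ precedes $e_2$ at a vertex of $B$, and $\chi_B(e_2)>\chi_B(e_3)$. The hypothesis holds, and $n_2=2d\cdot4^{2d-1}$.

\paragraph{Case 2: $t\geq2$.} Take the $A$-order of $G_t$ and reverse it within the edges of each single vertex of $A$. Let $\chi_B(e)$ be the rank of $e$ in the resulting order. Consider a descent that starts in $B$ and has at most $2t+2$ edges. It visits $A$ at most $t+1$ times, and $e_1$ is its only highest edge. By Lemma~\ref{lem:peak}, the label of $v_1$ is larger than the label at every other visit to $A$. Since $e_2$ precedes $e_1$ at $v_1$, the largest color occurs only in position 2. Finally, $n_{t+1}=4^{|G_t|}n_t\leq2^{3n_t^2}$.
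\end{proof}

\subsection{Lengths from One Side, Slopes from the Other}

\begin{theorem}\label{thm:lower}
For $t\geq2$, $\Ex_{2t+2}(n)=\Omega(n\log^{(t)}n)$.
\end{theorem}

Let $m=|G_t|$ and $K=(2t+2)m$. For an edge $e$ of $G_t$, let $\ell(e)\in[m]$ be its rank in the $B$-order and let $\sigma(e)\in[m]$ be its rank in the $A$-order. Assign to $e$ the vector
\[
\vv(e)=K^{\ell(e)}\cdot(1,\sigma(e)).
\]
Let $G^*$ be the lift of $G_t$ by $(\ell,A)$, and place the vertex $(v,c)$ at the point $\sum_e c(\ell(e))\,\vv(e)$. An edge that projects to $e$ is then a translate of $\vv(e)$, directed from $A$ to $B$. Distinct vertices may coincide for the moment.

\begin{lemma}\label{lem:disjoint}
If a walk in $G^*$ has $j$ edges, where $3\leq j\leq2t+2$, then its first and last edges are disjoint closed segments.
\end{lemma}

\begin{proof}
Let $v_0e_1\cdots e_jv_j$ be the projection of the walk to $G_t$. The \emph{middle} walk $e_2,\dots,e_{j-1}$ has at most $2t$ edges, so it visits $B$ at most $t+1$ times. By Lemma~\ref{lem:peak} there is a unique $\mu\in\{2,\dots,j-1\}$ maximizing $\ell(e_\mu)$, and no middle edge is higher than $e_\mu$.

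Suppose that the first and last segments share a point. Following the walk from that point back to itself gives
\begin{equation}\label{eq:closed}
\sum_{i=1}^j(-1)^{i-\mu}\,\theta_i\,\vv(e_i)=0,
\qquad \theta_1,\theta_j\in[0,1],\quad\theta_2=\dots=\theta_{j-1}=1.
\end{equation}
Call an end $i\in\{1,j\}$ \emph{long} if $\ell(e_i)\geq\ell(e_\mu)$. Call it \emph{opposed} if $i-\mu$ is odd and \emph{aligned} otherwise. We need two facts about slopes.

\medskip\noindent
(a) \emph{If $i$ is a long opposed end, then $h_i>h_\mu$ and $\sigma(e_i)>\sigma(e_\mu)$.}

The subwalk from $e_i$ to $e_\mu$ has an even number of edges, and fewer than $j$. So it has at most $2t$ edges and visits each side at most $t+1$ times. Its largest edge in the $B$-order is $e_i$, so $h_i\geq h_\mu$ by Lemma~\ref{lem:peak}. By parity, $h_i>h_\mu$. Thus $e_i$ is the only highest edge of the subwalk. By Lemma~\ref{lem:peak} again, it is strictly the largest in the $A$-order.

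\medskip\noindent
(b) \emph{If $i$ is a long opposed end and $i'$ is a long aligned end, then $\sigma(e_i)>\sigma(e_{i'})$.}

Here $j$ is even, so $v_0$ and $v_j$ are on the same side. Suppose that side is $A$. Then $1$ and $j-1$ are distinct visits of the middle walk to $B$. Both ends are long, so the labels of $v_1$ and $v_{j-1}$ are at least the label of the $B$-end of $e_\mu$, which is the largest label on the middle walk. This contradicts the uniqueness in Lemma~\ref{lem:peak}.

So $v_0,v_j\in B$, and the whole walk visits $A$ only $j/2\leq t+1$ times. We have $h_{i'}\leq h_\mu+1$, and hence $h_{i'}\leq h_\mu$ by parity. By (a), $e_i$ is the only highest edge of the whole walk. Lemma~\ref{lem:peak} for the side $A$ now gives (b).

\medskip

Let $\tau$ be the least value of $\sigma(e_i)$ over the long opposed ends, or $\tau=m+1$ if there are none. Apply the linear function $(x,y)\mapsto\tau x-y$ to (\ref{eq:closed}). The $i$th term becomes
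\[
(-1)^{i-\mu}\,\theta_i\,K^{\ell(e_i)}\,(\tau-\sigma(e_i)).
\]
By (a), the term $i=\mu$ is at least $K^{\ell(e_\mu)}$. By (b) and the choice of $\tau$, the terms of the long ends are nonnegative. There are at most $2t+1$ other terms, each of absolute value at most $mK^{\ell(e_\mu)-1}$. Since $K>(2t+1)m$, the sum is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Disjoint closed segments stay disjoint when their endpoints are moved slightly. So we can perturb the vertices of $G^*$ into distinct points, no three collinear, and obtain a $(2t+2)$-locally plane graph. Its density is $d/4^t$. It has $n^*\leq2^{3n_t^2}$ vertices, so $\log^{(t)}n^*=O(d)$ by Lemma~\ref{lem:Gt}.

Given a large $n$, choose $d=\Omega(\log^{(t)}n)$ with $n^*\leq n$. Place $\floor{n/n^*}$ copies of $G^*$ far apart and add isolated vertices.
\end{proof}

\subsection{Paths with Four Edges}

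For $k=4$ the edge vectors can be taken from a small grid, which gives a much cheaper lift.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Fix $m\geq2$. Let $G$ have sides $A=[m]\times[2m]^m$ and $B=[2m]^m\times[m]$. As in~\cite{PT25},
\[
(s,r)\text{ is adjacent to }(c,u)\quad\text{if and only if}\quad r=c+s\cdot\one_u.
\]
We say this edge has \emph{index} $s$ and \emph{level} $u$. The edges at a vertex of $A$ have distinct levels, and those at a vertex of $B$ have distinct indices. Every $(c,u)$ with $c(u)\leq m$ has degree $m$, so $G$ has density at least $m/4$.

Set
\[
M=5m^2,\qquad L_u=M^{4u},\qquad\epsilon_u=M^{2(m-u)},\qquad W_u=M\epsilon_u,\qquad\ang c=\sum_uc(u)W_u.
\]
The edge $e$ between $(s,r)$ and $(c,u)$ receives the slope $\sigma(e)=\ang c+s\epsilon_u$ and the vector $\vv(e)=sL_u\cdot(1,\sigma(e))$. Since $\ang r=\ang c+sW_u$,
\begin{equation}\label{eq:slope}
\ang r-mW_u<\sigma(e)<\ang r.
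\end{equation}
The coordinates of all these vectors are positive integers bounded by some $Z=m^{O(m)}$. Let $G^*$ have vertex set $V(G)\times[2Z]^2$, with $(v,z)$ placed at $z$. For each edge $e=pq$ of $G$ with $p\in A$, join $(p,z)$ to $(q,z+\vv(e))$ whenever both exist. Then $G^*$ has $m^{O(m)}$ vertices and density at least $m/16$. By the perturbation and copying argument above, it suffices to show that the end edges of every path of $G^*$ with three or four edges are disjoint closed segments.

Consider two edges $e=pq$ and $e'=p'q$ of $G^*$, where $q$ lies over $(c,u)$ and $p,p'$ lie over $(s,r),(s',r')$. The \emph{width} of a segment is the length of its projection to the $x$-axis.

\medskip\noindent
(i) \emph{If $f=pq'$ has level $w<u$, then every edge $f'$ at $q'$, including $f$, is disjoint from $e'$.}

The vertical distance from $p$ to the line through $e'$ is $sL_u|s-s'|\epsilon_u\geq L_u\epsilon_u$. By (\ref{eq:slope}), the slopes of $f$ and $f'$ differ from that of $e'$ by less than $m\epsilon_u+mW_w+m\epsilon_w<2mW_w$. Their widths are at most $mL_w$. So moving along $f$ and then $f'$ changes the vertical distance by less than $4m^2L_wW_w\leq4m^2L_u\epsilon_u/M<L_u\epsilon_u$.

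\medskip

For the next two facts assume $s>s'$. Then $p'$ is at least $L_u$ to the right of $p$, and the segment $pp'$ has slope $\sigma^*=\ang c+(s+s')\epsilon_u$. Note that $\sigma(e)<\sigma^*<\ang c+W_u/2$.

\medskip\noindent
(ii) \emph{Every edge $f\neq e$ at $p$ is disjoint from every edge at $p'$.}

If $f$ has level less than $u$, its width is less than $L_u$, so it lies strictly to the left of $p'$. Otherwise (\ref{eq:slope}) gives $\sigma(f)>\ang c+(s-1/2)W_u$. This exceeds $\sigma^*$, so $p'$ is strictly below the line through $f$. It also exceeds $\ang{r'}$, and hence every slope at $p'$. So the edges at $p'$ stay below that line.

\medskip\noindent
(iii) \emph{Every edge $f$ at $p'$ of level greater than $u$ is disjoint from $e$.}

The point $p'$ is strictly above the line through $e$, and $\sigma(f)>\ang c+W_u/2>\sigma(e)$.

\medskip

A path with four edges is covered by (i) if its central vertex is in $A$, and by (ii) if it is in $B$. A path with three edges has one end edge $f$ that meets the middle edge in $A$. It is covered by (i) if $f$ has smaller level than the middle edge, and by (ii) or (iii) otherwise.
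\end{proof}

\section{Upper Bounds}\label{sect:upper}

Since $\Ex_{2t+2}(n)\leq\Ex_{2t+1}(n)$, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:lower} and the next result.

\begin{theorem}\label{thm:upper}
For $t\geq2$, $\Ex_{2t+1}(n)=O(n\log^{(t)}n)$.
\end{theorem}

We again use locally ordered graphs (Section~\ref{sect:local}). Write $e<_Af$ if $e$ and $f$ have the same end in $A$ and $e$ precedes $f$ there. Define $e<_Bf$ likewise. A walk is \emph{ascending} if each edge precedes the next one at their common vertex.

\begin{definition}[Forks]
For every edge $e$, the pair $(e,e)$ is a \emph{$0$-fork}. If $(\bar x,\bar y)$ is an $(i-1)$-fork, $\bar y<_Ax$, and $\bar x<_By$, then $(x,y)$ is an \emph{$i$-fork} with \emph{parent} $(\bar x,\bar y)$.
\end{definition}

Thus an $i$-fork $(x,y)$ comes from two ascending walks, with $i+1$ edges each, that begin by traversing one edge in opposite directions. One of them ends by traversing $x$ from $A$ to $B$, and the other ends by traversing $y$ from $B$ to $A$. Exchanging the names of the sides turns the fork $(x,y)$ into $(y,x)$.

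\begin{definition}[Rankings]
A \emph{$t$-ranking of size $N$} is a map $\chi$ from the edges to an interval of $N$ integers with the following properties.
\begin{description}
\item[(R1)] If $e<_Bf$ then $\chi(e)\geq\chi(f)$.
\item[(R2)] If $(x,y)$ is an $i$-fork with $i<t$, and $y<_Az$, then $\chi(x)<\chi(z)$.
\end{description}
Let $\rho_t(n,N)$ be the largest number of edges in a locally ordered graph that has at most $n$ vertices and a $t$-ranking of size $N$.
\end{definition}

\subsection{Structure of the Proof}

By (R2) with $i=0$, a ranking is strictly increasing along the edges at each vertex of $A$. Hence
\begin{equation}\label{eq:base}
\rho_1(n,N)\leq nN.
\end{equation}
The geometry supplies a $t$-ranking of logarithmic size. After that, each decrease of $t$ by one takes another logarithm of the size.

\begin{lemma}\label{lem:geometry}
For $t\geq2$, $\Ex_{2t+1}(n)\leq16\,\rho_t(n,1+\floor{\log n})+36n$.
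\end{lemma}

\begin{lemma}\label{lem:reduce}
For $t\geq2$ and $N\geq2$, $\rho_t(n,N)\leq4\,\rho_{t-1}(n,\ceil{\log N})+5n$.
\end{lemma}

Theorem~\ref{thm:upper} follows by applying Lemma~\ref{lem:geometry} once, Lemma~\ref{lem:reduce} $t-1$ times, and then (\ref{eq:base}). It remains to prove the two lemmas.

\subsection{From Drawings to Rankings}

Two vertex-disjoint edges of a connected graph lie on a common path. So in a $k$-locally plane graph, two edges of a connected subgraph with at most $k$ edges can meet only in a common endpoint. We use this observation without comment.

Rotate the drawing so that the vertices have distinct $x$-coordinates. Recall that the \emph{width} of an edge is the length of its projection to the $x$-axis. Call a bipartite geometric graph \emph{normal} if every edge has its left end in $A$ and its right end in $B$, and of any two adjacent edges the wider has the larger slope. A normal graph is locally ordered by width.

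\begin{lemma}\label{lem:normal}
Every 3-locally plane graph $G_0$ on $n$ vertices has, possibly after a reflection in the $x$-axis, a normal subgraph $G$ with $|G_0|\leq8|G|+4n$.
\end{lemma}

\begin{proof}
A random partition of the vertices into $A$ and $B$ shows that we can keep a quarter of the edges so that all left ends are in $A$ and all right ends are in $B$. In this subgraph, consider an edge $e=pq$ that is the widest at neither end. This excludes at most $n$ edges.

Let $f$ be any wider edge at the left end $p$, and let $g$ be any wider edge at $q$. Both span the $x$-range of $e$. If $f$ had a larger slope than $e$ and $g$ a smaller one, then $g$ would pass above $p$ and $f$ would pass above $q$, so $f$ and $g$ would cross. The opposite combination is excluded in the same way. Hence the wider edges adjacent to $e$ either all have larger slope than $e$ or all have smaller slope. Keep the edges $e$ of the more common kind, and reflect if it is the second.
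\end{proof}

Let $e=uv$ precede $f$ at the vertex $v$ of a normal graph. The \emph{wedge} $\Delta(e,f)$ is the closed triangle bounded by $e$, $f$, and the vertical line through $u$. Its \emph{apex} is $v$. An ascending walk spirals outward, and the next lemma says that its last wedge traps a whole neighborhood of its starting point.

\begin{lemma}[Trapping]\label{lem:trap}
Let $G$ be normal and $(2j+3)$-locally plane, where $j\geq0$. Let $u_0u_1\cdots u_{j+3}$ be an ascending walk, with edges $g_i=u_iu_{i+1}$. Then every vertex at graph distance at most $j$ from $u_0$ lies in the interior of $\Delta(g_{j+1},g_{j+2})$.
\end{lemma}

\begin{proof}
Put $\Delta_i=\Delta(g_i,g_{i+1})$. It has apex $u_{i+1}$, and its vertical side passes through $u_i$.

We first show that $u_i$ is interior to $\Delta_{i+1}$ for $0\leq i\leq j$. Rotation by $180^\circ$ exchanges the sides and preserves normality, so assume $u_i\in A$. Then $g_{i+1}$ is the lower side of $\Delta_{i+1}$ and $u_{i+1}$ is its right end. The edge $g_i$ leaves $u_{i+1}$ to the left with smaller slope than $g_{i+1}$, so it enters the interior of $\Delta_{i+1}$. It could reach the boundary again only on $g_{i+2}$. But $g_i$ and $g_{i+2}$ have no common endpoint and so do not meet. Thus $u_i$ is interior to $\Delta_{i+1}$. The other two corners of $\Delta_i$ lie on $g_{i+1}$, so we also have $\Delta_i\subseteq\Delta_{i+1}$.

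We now prove by induction on $i\leq j$ that all vertices at distance $i$ from $u_0$ are interior to $\Delta_{i+1}$. The case $i=0$ has been done. Let $v$ be at distance $i\geq1$, and let $v'$ be a neighbor of $v$ at distance $i-1$. Then $v'$ is interior to $\Delta_i$, and hence to $\Delta_{i+1}$.

The vertices $v'$ and $u_{i+1}$ are on the same side of the bipartition. So the edge $v'v$ leaves $v'$ heading away from the vertical side of $\Delta_{i+1}$. If $v$ is not interior to $\Delta_{i+1}$, this edge reaches the boundary at a point of $g_{i+1}\cup g_{i+2}$ that is not on the vertical side.

The edges $v'v$, $g_{i+1}$, and $g_{i+2}$ lie in a connected subgraph with at most $i+(i+3)\leq2j+3$ edges. So that point is a common endpoint, and the only candidate is the apex $u_{i+2}$. But an edge from the apex to an interior point of $\Delta_{i+1}$ is narrower than $g_{i+1}$ and has larger slope, contradicting normality.
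\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
Let $G_0$ be $(2t+1)$-locally plane on $n$ vertices, and let $G$ be given by Lemma~\ref{lem:normal}. The \emph{weight} $w(v)\in[n]$ of a vertex $v$ is the number of vertices in the convex hull of $v$ and its neighbors in $G$.

Call an edge $e$ \emph{light} at its end $v$ if it has an immediate successor $f$ at $v$ in $G$, and the interior of $\Delta(e,f)$ contains at most $w(v)/2$ vertices. The wedges between consecutive edges at $v$ have disjoint interiors and lie in the convex hull. So at most two edges at $v$ fail to be light there.

Write $p(e)\in A$ and $q(e)\in B$ for the ends of $e$. Among the edges that are light at both ends, we may assume that at least half satisfy
\begin{equation}\label{eq:orient}
w(q(e))\leq w(p(e)),
\end{equation}
since otherwise we can rotate by $180^\circ$ and exchange the sides. Let $H'$ consist of these edges. Let $H$ be $H'$ without its first edge at each vertex of $B$. Then $|G|\leq2|H|+4n$, so $|G_0|\leq16|H|+36n$.

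We claim that $\chi(e)=\floor{\log w(q(e))}$ is a $t$-ranking of $H$. Property (R1) holds with equality. For (R2), let $(x,y)$ be an $i$-fork of $H$ with $i<t$, and let $y<_Az$ in $H$. Let $z^+$ be the immediate successor of $z$ at $q(z)$ in $G$. It suffices to show that $w(q(x))\leq w(q(z))/2$.

\paragraph{Case 1: $i\geq1$.} Extend the walk of the fork that ends with $y$ by the edges $z$ and $z^+$. This gives an ascending walk with $i+3$ edges, starting at some vertex $u_0$. The other walk of the fork has $u_0$ as its second vertex and $p(x)$ as its $(i+1)$st. So $p(x)$ and all its neighbors are within distance $i$ of $u_0$.

Since $2i+3\leq2t+1$, Lemma~\ref{lem:trap} puts these vertices, and hence their convex hull, in the interior of $\Delta(z,z^+)$. As $z$ is light, $w(p(x))\leq w(q(z))/2$. Now apply (\ref{eq:orient}) to $x$.

\paragraph{Case 2: $i=0$.} Here $x=y$. Choose $e\in H'$ with $e<_Bx$. Then $e,x,z,z^+$ is an ascending walk starting at $p(e)$. Since $t\geq2$, Lemma~\ref{lem:trap} applies with $j=1$ and gives $w(p(e))\leq w(q(z))/2$ as before. Now apply (\ref{eq:orient}) to $e$, and use $q(e)=q(x)$.
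\end{proof}

\subsection{Signatures}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $G$ have at most $n$ vertices and a $t$-ranking $\chi$ of size $N$. For an edge $e$, let $T(e)$ be the value of $\chi$ on the last edge of $G$ at the $A$-end of $e$. Let $G'$ be $G$ without the last edge at each vertex of $A$. Then $\chi(e)<T(e)$ for all $e\in G'$.

\medskip\noindent
\textbf{Claim 1.} \emph{Let $(x,y)$ be an $i$-fork of $G'$ with $i\leq t-2$, and let $x<_Bz$ in $G'$. Then $T(y)<\chi(z')$ whenever $z<_Az'$ in $G$. In particular, $T(y)<T(z)$.}

\smallskip
Let $y^*$ be the last edge of $G$ at the $A$-end of $y$. Then $(y^*,z)$ is an $(i+1)$-fork of $G$, and (R2) gives $T(y)=\chi(y^*)<\chi(z')$.

\medskip

Taking $i=0$ shows that $T$ is strictly increasing along the edges of $G'$ at each vertex of $B$. For $e\in G'$, let $e^0$, $e^-$, and $e^+$ be the first edge, the predecessor of $e$, and the successor of $e$ among the edges of $G'$ at its $B$-end, when they exist. Define
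\[
D(e)=T(e)-T(e^0)\in\{0,\dots,N-1\}.
\]

\noindent
\textbf{Claim 2.} \emph{If $e<_Af$ in $G'$ and $e^-$ exists, then $D(f)<D(e)-D(e^-)$.}

\smallskip
By (R1), and by Claim 1 for the fork $(e^-,e^-)$, we have $T(f^0)>\chi(f^0)\geq\chi(f)>T(e^-)$. Subtract this from $T(f)=T(e)$.

\medskip\noindent
\textbf{Claim 3.} \emph{Let $(x,y)$ be an $i$-fork of $G'$ with $1\leq i\leq t-2$ and parent $(\bar x,\bar y)$. If $\bar x<_By_1<_By_2$ and $x<_Bz$ in $G'$, then $D(y_2)-D(y_1)<D(z)-D(x)$.}

\smallskip
Claim 1 for the parent gives $T(x)=T(\bar y)<T(y_1)$. The pair $(x,y_2)$ is also an $i$-fork, so Claim 1 gives $T(y_2)<T(z)$. Hence $T(y_2)-T(y_1)<T(z)-T(x)$, which is the claim.

\medskip

Let $G''$ be $G'$ without its first edge at each vertex of $B$, so $|G|\leq|G''|+n$. The \emph{signature} of $e\in G''$ is
\[
\sig(e)=\floor{\log D(e)}\in\{0,\dots,\ceil{\log N}-1\}.
\]
At each vertex of $B$ the signatures are nondecreasing, so the edges of $G''$ there split into maximal \emph{runs} of equal signature. We form two subgraphs.
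\begin{description}
\item[$H_1$:] At each vertex of $B$, ignore the last two runs and take the last edge of every remaining run.
\item[$H_2$:] From every run, take the edges in even positions, omitting the last edge of the run.
\end{description}
There are at most $|H_1|+2n$ runs, and a run of length $l$ contributes at least $(l-2)/2$ edges to $H_2$. Therefore
\[
|G|\leq2|H_1|+2|H_2|+5n.
\]
It remains to find a $(t-1)$-ranking of size $\ceil{\log N}$ for each of $H_1$ and $H_2$.

\paragraph{The graph $H_1$.} We show that $\sig$ is a $(t-1)$-ranking once the names of the sides are exchanged. In the original names, (R1) asks that $e<_Af$ imply $\sig(e)\geq\sig(f)$. This follows from Claim 2.

Property (R2) asks that $\sig(y)<\sig(z)$ whenever $(x,y)$ is an $i$-fork of $H_1$ with $i\leq t-2$ and $x<_Bz$ in $H_1$. If $i=0$, then $y=x$ and $z$ lies in a later run. If $i\geq1$, let $y_2$ be the last edge of $G'$ at the $B$-end of $y$. At least two runs follow that of $y$, so $\sig(y_2)\geq\sig(y)+2$. By Claim 3 with $y_1=y$,
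\[
D(z)>D(y_2)-D(y)>2^{\sig(y)+2}-2^{\sig(y)+1}=2^{\sig(y)+1},
\]
so $\sig(z)>\sig(y)$.

\paragraph{The graph $H_2$.} We show that $-\sig$ is a $(t-1)$-ranking, with the sides unchanged. Property (R1) holds because signatures are nondecreasing at each vertex of $B$.

For $e\in H_2$, the edges $e^-$ and $e^+$ lie in the run of $e$ and do not belong to $H_2$. In particular,
\begin{equation}\label{eq:run}
D(e)-D(e^-)<2^{\sig(e)}\qquad\text{and}\qquad D(e^+)-D(e)<2^{\sig(e)}.
\end{equation}
Let $(x,y)$ be an $i$-fork of $H_2$ with $i\leq t-2$, and let $y<_Az$ in $H_2$. For (R2) we must show that $D(z)<2^{\sig(x)}$. Claim 2 gives $D(z)<D(y)-D(y^-)$. If $i=0$, then $y=x$ and we are done by (\ref{eq:run}).

If $i\geq1$, let $(\bar x,\bar y)$ be a parent of the fork in $H_2$. Since $\bar x<_By$ and $y^-\notin H_2$, we have $\bar x<_By^-$. Claim 3 and (\ref{eq:run}) now give
\[
D(z)<D(y)-D(y^-)<D(x^+)-D(x)<2^{\sig(x)}.\qedhere
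\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:upper} and~\ref{thm:main}.

\section{Conclusion}\label{sect:conclusion}

The only case of Problem~\ref{prob:main} that is still open is $k=4$, where the density lies between $\log n/\log\log n$ and $\log n$. The pattern in Theorem~\ref{thm:main} suggests the larger value. On the other hand, our construction needs the widths of successive levels to differ by a factor polynomial in the degree, and we do not know how to avoid this.

\begin{problem}
Is $\Ex_4(n)=o(n\log n)$?
\end{problem}

The hidden constants in both halves of Theorem~\ref{thm:main} are exponential in $t$. This matters once $t$ approaches $\log^*n$, the number of logarithms needed to bring $n$ down to a constant. There Lemmas~\ref{lem:geometry} and~\ref{lem:reduce} give only $n2^{O(\log^*n)}$ edges.

\begin{problem}
Is there a constant $C$ such that every $(C\log^*n)$-locally plane graph on $n$ vertices has $O(n)$ edges?
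\end{problem}

Finally, Lemma~\ref{lem:trap} relies on the fact that an edge cannot turn around inside a wedge. Our upper bound therefore says nothing about drawings whose edges are arbitrary curves, and it would be interesting to know whether those can be much denser.

\end{document}
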